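\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\ee{\epsilon}
\def\Cox{\hfill \Box}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{titlepage}
\begin{center}
{\large \bf The proportion of missing critical points of an entire function
of small order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vfill

{\bf ABSTRACT:} \hfill \\[2ex]
Let $F$ be a transcendental entire function of order $\rho<1/2$. The
deficiency $\delta(0,F'/F)$ measures how far the critical points of $F$ fall
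short of its zeros in number. Fuchs conjectured that it is zero. It is known
to be at most $1-\cos\pi\rho$, and Eremenko and Zhang recently showed that it
can be positive. We determine how large it can be: its supremum lies between
$\exp(-C/\rho^2)$ and $2\exp(-c/\rho^2)$, with absolute constants $c$ and $C$.
The upper bound holds with the lower order in place of the order, and follows
from a density theorem of independent interest.
\vfill
\end{titlepage}

\section{Introduction}

The critical points of a polynomial are equilibrium points of the field of
charges placed at its zeros, and there is one fewer of them than there are
zeros. For an entire function $F$ the electrostatic picture survives, but the
count does not. The classical measure of the shortfall is the Nevanlinna
deficiency
$$\delta(0,F'/F):=\liminf_{r\to\infty}\frac{m(r,F/F')}{T(r,F'/F)}
=1-\limsup_{r\to\infty}\frac{N(r,F/F')}{T(r,F'/F)}\,.$$
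If $F$ has finite order and infinitely many zeros, then $T(r,F'/F)$ is
asymptotic to the integrated count of the distinct zeros of $F$, while
$N(r,F/F')$ is the integrated count of the critical points that are not zeros.
So the deficiency is the proportion of critical points missing from
\emph{every} large disk. Our subject is the following.

\begin{question}\label{q:main}
How large can $\delta(0,F'/F)$ be when $F$ has small order $\rho$?
\end{question}

Three examples indicate what is involved.

\begin{example}
If all the zeros of $F$ are real and $\rho<1$, then Rolle's theorem supplies a
critical point between consecutive zeros. The deficiency is zero.
\end{example}

\begin{example}
The function $1+e^z$ has infinitely many zeros and no critical points, so its
deficiency is one. It has order one, and is the transcendental counterpart of
$z^n-1$.
\end{example}

\begin{example}\label{eg:PR}
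In their work on random polynomials, Pemantle and Rivin~\cite{PR} single out
one zero $z_0$, say of multiplicity $a$, and write
\begin{equation}\label{eq:PR}
\frac{F'(z)}{F(z)}=\frac{a}{z-z_0}+V(z),
\end{equation}
where $V$ is the field of the other zeros. When $V$ is nearly constant, the
first term dominates within distance about $a/|V|$ of $z_0$ and the second
dominates farther out. Rouch\'e's theorem then pairs $z_0$ with a critical
point.
\end{example}

The comparison in~\eqref{eq:PR} drives both halves of this paper. Where the
field of the distant zeros dominates, $F/F'$ is small and contributes almost
nothing to the deficiency. Where a single zero dominates, the graph of $|F|$
has a pit. One can modify $F$ to be almost a nonzero constant in the pit, and
then $F/F'$ is enormous there. To obtain a positive deficiency, such pits must
meet every large circle.

Here is a heuristic count. With $r^\rho$ zeros in $|z|<r$, the field at
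$|z|=r$ has size $r^{\rho-1}$. The annulus $r<|z|<2r$ holds about
$\rho r^\rho$ zeros, so the radii of their pits should add up to about
$\rho r$. This is too little, unless nearby zeros cancel the field of the
distant ones. It turns out that a configuration with structure on $q$ dyadic
scales can gain a factor $\sqrt q$ in this way, and no more. Thus $q$ must be
of order $\rho^{-2}$, and the pits are exponentially small in $\rho^{-2}$.

\subsection{Some history}

Fuchs conjectured that $\delta(0,F'/F)=0$ for transcendental entire functions
of order less than $1/2$; see~\cite{Ere,EZ}. Eremenko, Langley and
Rossi~\cite{ELR} proved that $\delta(0,F'/F)\le1-\cos\pi\rho$, which settles
the case $\rho=0$. Miles and Rossi~\cite{MR} strengthened this estimate for
very small positive $\rho$. Eremenko~\cite{Ere} restated the conjecture as a
question about subharmonic functions that are locally constant on an open set
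meeting every circle.

In September 2026, Eremenko and Zhang~\cite{EZ} disproved the conjecture for
every $\rho\in(0,1/2)$. Their theorem asserts that the deficiency can be
positive. To our knowledge, neither a lower bound in terms of $\rho$ nor an
exponentially small upper bound has been available. We take from their work the
plan of combining analytic capacity and positive measures with a self-similar
potential. We carry it out quantitatively, and we pass to an entire function by
an interpolation series where they use a $\bar\partial$ estimate.

The square root in the heuristic above has an ancestor in the theorem of
Anderson and Eiderman~\cite{AE} on the set where the logarithmic derivative of
a polynomial is large. We use the later form of this circle of ideas due to
Eiderman, Nazarov and Volberg~\cite{ENV}.

\section{Results and notation}

We use the standard notation of Nevanlinna theory~\cite{Hay}. The letters
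$c,C$ denote positive absolute constants, which may change from line to line.
The total mass of a measure $\nu$ is $\|\nu\|$, and $D(z,t)$ is the closed disk
of radius $t$ about $z$.

\begin{defn}
Let $\Delta(\rho)$ be the supremum of $\delta(0,F'/F)$ over transcendental
entire functions $F$ of order $\rho$.
\end{defn}

Our answer to Question~\ref{q:main} is that $\log(1/\Delta(\rho))$ is
comparable to $\rho^{-2}$ as $\rho\to0$.

\begin{thm}\label{th:main}
For $0<\rho<1/2$,
$$e^{-C/\rho^2}\le\Delta(\rho)\le2e^{-c/\rho^2}.$$
Moreover, $\delta(0,F'/F)\le2e^{-c/\lambda^2}$ for every transcendental entire
$F$ of lower order $\lambda\in(0,1/2)$.
\end{thm}

The upper bound comes from an estimate on how often the shortfall can exceed a
given level. The lower and upper logarithmic densities of $B\subset[1,\infty)$
are the lower and upper limits of $(\log R)^{-1}\int_{B\cap[1,R]}dr/r$ as
$R\to\infty$.

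\begin{thm}\label{th:density}
Let $F$ be a transcendental entire function of lower order $\lambda<1/2$, and
let $0<\ee\le1/2$. The set
$$B_\ee:=\{r\ge1: m(r,F/F')>\ee\,T(r,F'/F)\}$$
has lower logarithmic density at most $C\lambda\sqrt{\log(1/\ee)}$. If $F$ has
order $\rho<1/2$, then $B_\ee$ has upper logarithmic density at most
$C\rho\sqrt{\log(1/\ee)}$.
\end{thm}

The lower bound comes from the following construction.

\begin{thm}\label{th:example}
For each $\rho\in(0,1/2)$ there is an entire function $F$, of order and lower
order $\rho$, such that for all large $r$,
$$m(r,F/F')\ge e^{-C/\rho^2}r^\rho\qquad\mbox{and}\qquad
\log M(r,F)\le e^{C/\rho^2}r^\rho .$$
\end{thm}

We record what this means for the plain count of critical points, and for the
comparison of $T(r,F')$ with $T(r,F)$ raised in \cite[Problem~1.21]{HL}.

\begin{cor}\label{cor:count}
If $F$ is transcendental entire of order $\rho\in(0,1/2)$, then both
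$$\limsup_{r\to\infty}\frac{N(r,1/F')}{N(r,1/F)}\qquad\mbox{and}\qquad
\limsup_{r\to\infty}\frac{T(r,F')}{T(r,F)}$$
are at least $1-2e^{-c/\rho^2}$. For each such $\rho$ there is an $F$ for which
the first is at most $1-e^{-C/\rho^2}$.
\end{cor}

Our constants $c$ and $C$ do not match, and we do not know whether
$\rho^2\log\Delta(\rho)$ has a limit as $\rho\to0$.

\subsection{Cauchy transforms, capacity and small arcs}

Besides the basic facts of Nevanlinna theory, we quote three results. Write
$$V_\nu(z):=\int\frac{d\nu(w)}{z-w}\,.$$

\begin{thm}[\cite{ENV,NTV}]\label{th:ENV}
Let $\xi$ be a finite positive measure on $\C$ such that
$$W:=\sup_{z\in\C}\int_0^\infty\left(\frac{\xi(D(z,t))}{t}\right)^2
\frac{dt}{t}<\infty .$$
Then every finitely supported positive measure $\nu$ satisfies
$\xi\{|V_\nu|>1\}\le C\sqrt W\,\|\nu\|$.
\end{thm}

This combines Theorems~4.5 and~4.6 of~\cite{ENV}, with $d=2$ and $s=1$. Indeed,
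$\xi(D(z,t))\le t\sqrt{2W}$, and by Theorem~4.6 the truncated Cauchy operators
on $L^2(\xi)$ have norm at most $C\sqrt W$. Theorem~4.5, which is the weak type
inequality of Nazarov, Treil and Volberg~\cite{NTV}, therefore applies to
$\xi/(C\sqrt W)$ with an absolute constant.

The \textbf{analytic capacity} $\gamma(K)$ of a compact set $K$ is the supremum
of $|\lim_{z\to\infty}z\phi(z)|$ over functions $\phi$ holomorphic off $K$ with
$|\phi|\le1$ and $\phi(\infty)=0$. It is monotone, it scales like length under
similarities, and $\gamma(D(z,t))=t$.

Let $K_0=[0,1]^2$, and obtain $K_q$ from $K_{q-1}$ by replacing each square
with its four corner squares of one quarter the side.

\begin{thm}[Mateu, Tolsa and Verdera~\cite{MTV}]\label{th:MTV}
For $q\ge1$, $\gamma(K_q)\le C/\sqrt q$.
\end{thm}

\begin{thm}[Edrei and Fuchs~{\cite[Lemma~III]{EF}}]\label{th:EF}
Let $f$ be meromorphic in $\C$, let $1\le s<s'$, and let $I\subset[0,2\pi]$
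have measure $\theta$. Then
$$\frac1{2\pi}\int_I\log^+|f(se^{it})|\,dt\le
\frac{11s'}{s'-s}\,T(s',f)\,\theta\left(1+\log^+\frac1\theta\right).$$
\end{thm}

\section{Proof of Theorem~\ref{th:density}}

We need two lemmas. The first says that a small charge cannot produce a large
field on substantial arcs of many circles.

\begin{lem}\label{lem:circles}
Let $\nu$ be a finitely supported positive measure and let $0<\eta\le1/2$. Let
$\theta(s)$ be the measure of $\{t\in[0,2\pi]:|V_\nu(se^{it})|>1\}$. Then
$A:=\{s\in[1,e]:\theta(s)\ge\eta\}$ has length at most
$C\|\nu\|\sqrt{\log(1/\eta)}$.
\end{lem}

\noindent{\sc Proof:}
Let $\xi$ be the measure $\theta(s)^{-1}\,ds\,dt$ on the set of points
$se^{it}$ with $s\in A$ and $|V_\nu(se^{it})|>1$. Its radial marginal is
Lebesgue measure on $A$, and its density with respect to area is at most
$1/\eta$. Hence
$$\xi(D(z,t))\le\min\{\pi t^2/\eta,\;2t,\;2\}.$$
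Using these three bounds on $(0,\eta)$, $(\eta,1)$ and $(1,\infty)$
respectively gives $W\le C\log(1/\eta)$. Since $\xi\{|V_\nu|>1\}$ is the length
of $A$, Theorem~\ref{th:ENV} finishes the proof. $\Cox$

\medskip
For the rest of the section fix $F$, $\ee$, and a number $\rho$ with
$\lambda<\rho<1/2$. Put $g:=F'/F$. The function $F$ has infinitely many zeros,
since otherwise its lower order would be at least one. So $g$ is
transcendental, and $T(r,g)/\log r\to\infty$.

Call $R$ \textbf{admissible} if $T(2R,F)\le R^\rho$. There are arbitrarily
large admissible $R$, and every large $R$ is admissible if $F$ has order less
than $\rho$. Let $R$ be large and admissible, and put $X:=\log R$. Let $z_k$
run over the zeros of $F$ in $|z|<R$, with multiplicity, and let $n(t)$ be the
number of them with $|z_k|\le t$. Constants in $O(\cdot)$ may depend on $F$,
$\rho$ and $\ee$, but not on $R$.

By the first main theorem and the lemma on the logarithmic derivative,
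\begin{equation}\label{eq:growth}
n(R)+T(R,g)=O(R^\rho).
\end{equation}
The differentiated Poisson--Jensen formula reads
$$g(z)=\sum_k\left(\frac1{z-z_k}+\frac{\bar z_k}{R^2-\bar z_kz}\right)
+\frac1{2\pi}\int_0^{2\pi}
\frac{2Re^{it}\log|F(Re^{it})|}{(Re^{it}-z)^2}\,dt ,$$
and therefore
\begin{equation}\label{eq:PJ}
zg(z)=\sum_k\frac z{z-z_k}+O(R^{\rho-1/2})\qquad(|z|\le3\sqrt R).
\end{equation}

Fix $x_0\ge0$, independent of $R$, with $n(e^{x_0})\ge1$ and
$T(e^{x_0},g)\ge1$. Let $\omega$ be the Stieltjes measure on $(x_0,X]$ of
$$x\mapsto\log n(e^x)+\log T(e^x,g),$$
and note that both summands are nondecreasing. By~\eqref{eq:growth},
$\|\omega\|\le3\rho X$ for large $R$. Put $\Lambda:=1/200$. Call an integer
$j\in[x_0+2,X/2]$ \textbf{good} if
$$\omega([j-h,j+h])\le\Lambda h\qquad\mbox{for all }h\ge1,$$
and write $\omega_j:=\omega([j-2,j+2])$. The second lemma separates the nearby
zeros from the field of all the others.

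\begin{lem}\label{lem:split}
All but $C\rho X+O(1)$ of the integers in $[0,X/2]$ are good. There is a $j_0$,
independent of $R$, such that the following holds for good $j\ge j_0$. Let
$r:=e^j$ and $n:=n(r)$, and let $\nu$ be the counting measure of the zeros in
$r/e<|z|\le e^2r$. Then
\begin{enumerate}
\item[(i)] $\|\nu\|\le C\omega_jn$ and $T(e^2r,1/g)\le2T(r,g)$;
\item[(ii)] if $r\le|z|\le er$ and $|V_\nu(z)|\le n/(6r)$, then
$|1/g(z)|\le11r$.
\end{enumerate}
\end{lem}

\noindent{\sc Proof:}
If $\omega([j-h,j+h])>\Lambda h$ for some $h\ge1$, then the centered maximal
function of $\omega$ exceeds $\Lambda/4$ on $[j,j+1]$. By the Hardy--Littlewood
inequality, this happens for at most $C\|\omega\|$ integers $j$. This proves
the first assertion.

Let $j$ be good. Then $\omega_j\le2\Lambda$, and the definition of $\omega$
gives $\|\nu\|\le n(e^{\omega_j}-e^{-\omega_j})$ and
$T(e^2r,g)\le e^{2\Lambda}T(r,g)$. With the first main theorem, this
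proves~(i).

For~(ii), put $h_k:=|\log|z_k|-j|$. For $h\ge1$, the number of zeros with
$|z_k|>e^{x_0}$ and $h_k<h$ is at most
$n(e^{\Lambda h}-e^{-\Lambda h})\le2\Lambda he^{h/2}n$. Consequently
$$\sum_{|z_k|>e^{x_0},\ h_k\ge1}e^{-h_k}
\le2\Lambda n\int_1^\infty he^{-h/2}\,dh\le8\Lambda n .$$
Let $r\le|z|\le er$. The term $z/(z-z_k)$ is within $5e^{-h_k}$ of $1$ if
$|z_k|\le r/e$, and within $5e^{-h_k}$ of $0$ if $|z_k|>e^2r$. For the fixed
finite set of zeros with $|z_k|\le e^{x_0}$, these errors add up to $O(1/r)$.
Also $n-n(r/e)\le\Lambda n$. Since $R\ge r^2$, \eqref{eq:PJ} yields
$$|zg(z)-n-zV_\nu(z)|\le41\Lambda n+O(r^{2\rho-1})\le n/4$$
once $j_0$ is large. Under the hypothesis of~(ii) we have
$|zV_\nu(z)|\le n/2$. Hence $|zg(z)|\ge n/4\ge1/4$, and $|1/g(z)|\le4er\le11r$.
$\Cox$

\medskip
\noindent{\sc Proof of Theorem}~\ref{th:density}:
Let $j\ge j_0$ be good, with $r$, $n$ and $\nu$ as in Lemma~\ref{lem:split}.
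For $r\le s\le er$, let $\theta(s)$ be the angular measure of the part of the
circle $|z|=s$ on which $|V_\nu|>n/(6r)$. On that part we apply
Theorem~\ref{th:EF} to $1/g$, with $s'=e^2r$. On the rest of the circle we use
Lemma~\ref{lem:split}(ii). Together with Lemma~\ref{lem:split}(i), this gives
$$m(s,1/g)\le\log(11r)+C\sqrt{\theta(s)}\;T(s,g).$$
Increase $j_0$ so that $\log(11r)\le(\ee/2)T(r,g)$. Then $s\in B_\ee$ forces
$\theta(s)\ge c\ee^2$.

Now apply Lemma~\ref{lem:circles} to $6/n$ times the image of $\nu$ under
$z\mapsto z/r$. This measure has mass at most $C\omega_j$, so
$$\int_{B_\ee\cap[e^j,e^{j+1}]}\frac{ds}s\le C\omega_j\sqrt{\log(1/\ee)}\,.$$
We sum over good $j\ge j_0$, using $\sum_j\omega_j\le5\|\omega\|$. Each
remaining integer in $[0,X/2]$ contributes at most one. The result is
$$\int_{B_\ee\cap[1,\sqrt R]}\frac{ds}s\le C\rho X\sqrt{\log(1/\ee)}+O(1).$$
Divide by $X/2$ and let $R\to\infty$ through admissible values. Letting $\rho$
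decrease to the lower order proves the first assertion, and letting it decrease
to the order proves the second. $\Cox$

\section{Proof of the remaining theorems}

To prove Theorem~\ref{th:example} we place zeros at the centers of the squares
of a Cantor set, and repeat the set along a spiral. We then add zeros on the
boundaries of the squares, chosen so that the field $V$ in~\eqref{eq:PR} almost
vanishes near each center.

Fix $\rho\in(0,1/2)$, and let $q:=\lceil C_0/\rho^2\rceil$. The absolute
constant $C_0\ge1$ is chosen in Lemma~\ref{lem:screen}. We work at first in the
coordinate $\zeta=\log z$. Put
$$\tau:=10^{-6},\qquad\alpha:=\tau+\frac{2\pi i}{1000},\qquad
d:=\frac{64\tau}{4^q-1}\,.$$
For each integer $j\ne0$ we have $\dist(j\alpha,2\pi i\Z)\ge1000\tau$. To see
this, consider the real part if $1000$ divides $j$, and the imaginary part
otherwise.

Let $K$ be the image of $K_q$ under the similarity
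$$z\mapsto\frac{4^qd}3\,(1-2i)\left(z-\frac{1+i}2\right).$$
The image of $K_0$ has side between $47\tau$ and $64\tau$, and lies in
$D(0,50\tau)$. The set $K$ consists of $4^q$ squares $Q$ of side $\sqrt5\,d/3$.
Let $p_Q$ be the center of $Q$, and let $2Q$ be the concentric closed square of
twice the side. The squares $2Q$ are disjoint, and the set
$$L:=\bigcup_QD(p_Q,d/3)$$
lies in the interior of $K$. Let $\Gamma$ be the circle $|\zeta|=200\tau$.

The lower left corners of the squares of $K_q$ are the points
$3\sum_{l=1}^q4^{-l}(a_l+ib_l)$ with $a_l,b_l\in\{0,1\}$. Since
$\re((1-2i)(x+iy))=x+2y$, the numbers $\re p_Q$ form an arithmetic progression
with $4^q$ terms and step $d$. Also $\tau=(4^q-1)d/64$, and $4^q-1$ is coprime
to $64$. It follows that
\begin{equation}\label{eq:grid}
\{\re(j\alpha+p_Q): j\in\Z,\ Q\}\ \mbox{ is a translate of }\ (d/64)\Z .
\end{equation}

If $z=e^\zeta$ and $w=e^v$, then $z/(z-w)=\chi(\zeta-v)$, where
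$\chi(\zeta):=1/(1-e^{-\zeta})$. The field of a unit charge together with its
copies along the spiral is
$$\Phi(\zeta):=\sum_{j\in\Z}e^{\rho\tau j}\chi(\zeta-j\alpha).$$
For $|\zeta|\le500\tau$ and $j\ne0$ we have
\begin{equation}\label{eq:chi}
|\chi(\zeta-j\alpha)|\le C\min\{1,e^{-\tau j}\}.
\end{equation}
Hence
\begin{equation}\label{eq:b}
b(\zeta):=\Phi(\zeta)-1/\zeta\ \mbox{ is holomorphic, with }
|b|\le C/\rho,\ \mbox{ on }D(0,500\tau).
\end{equation}

\begin{lem}\label{lem:half}
Let $G$ be holomorphic off $K$, with $G(\infty)=0$ and $\re G\le a$, where
$a>0$. Then
\begin{enumerate}
\item[(i)] $|G|\le Ca/\sqrt q$ on $\Gamma$;
\item[(ii)] $|G|\le C^qa$ on the boundary of each square $2Q$.
\end{enumerate}
\end{lem}

\noindent{\sc Proof:}
We may take $a=1$. The function $\phi:=G/(2-G)$ satisfies $|\phi|\le1$ and
$\phi(\infty)=0$. For $w\notin K$, the function
$$\zeta\mapsto
\frac{\phi(w)-\phi(\zeta)}{(1-\overline{\phi(w)}\phi(\zeta))(\zeta-w)}$$
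is holomorphic off $K$. It is bounded by $1/\dist(w,K)$, by the maximum
principle, and $\zeta$ times it tends to $\phi(w)$ at infinity. This gives the
classical estimate $|\phi(w)|\le\gamma(K)/\dist(w,K)$.

For $w\in\Gamma$, the right side is at most $1/3$, and by Theorem~\ref{th:MTV}
it is at most $C/\sqrt q$. Since $G=2\phi/(1+\phi)$, part~(i) follows.

For~(ii), note that $U:=2-G$ has positive real part. By the Schwarz lemma,
$|U'(w)/U(w)|\le2/\dist(w,K)$. So it suffices to join any point of
$\partial(2Q)$ to $\Gamma$ by a path on which $\int|dw|/\dist(w,K)\le Cq$.

Let $Q_0\supset\dots\supset Q_q=Q$ be the ancestors of $Q$, with sides $s_l$.
Squares of generation $l$ are at least $2s_l$ apart. Thus $\partial(2Q_l)$,
which has length $8s_l$, is at distance at least $s_l/2$ from $K$. The squares
$Q_l$ and $Q_{l+1}$ share a corner. The outward diagonal from this corner
contains a segment joining $\partial(2Q_{l+1})$ to $\partial(2Q_l)$, of length
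at most $s_l$ and at distance at least $s_l/8$ from $K$. Finally, a radial
segment joins a corner of $2Q_0$ to $\Gamma$. Each of these $2q+2$ pieces
contributes at most $C$ to the integral. $\Cox$

\medskip
The next lemma cancels the field of all charges but one near each center, using
only positive charges.

\begin{lem}\label{lem:screen}
If $C_0$ is large enough, there is a finitely supported positive measure $\nu$
on $\partial K$ such that $\mu:=\nu+\sum_Q\delta_{p_Q}$ satisfies
$\|\mu\|\le C^q$ and, for each $Q$,
\begin{equation}\label{eq:screen}
\left|\int\Phi(\zeta-v)\,d\mu(v)-\chi(\zeta-p_Q)\right|\le\frac12
\qquad(\zeta\in D(p_Q,d/3)).
\end{equation}
\end{lem}

\noindent{\sc Proof:}
On each square $2Q$ define
$$h(\zeta):=\sum_{Q'}\Phi(\zeta-p_{Q'})-\chi(\zeta-p_Q).$$
The pole at $p_Q$ cancels, so $h$ is holomorphic near $2Q$. By~\eqref{eq:b} and
the inequality $1/\rho\le\sqrt q$, we have $|h|\le C^q$.

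For $M>0$, let $\mathcal C_M$ be the convex set of functions
$\int\Phi(\cdot-v)\,d\nu(v)$ on $L$, where $\nu$ is positive, finitely
supported on $\partial K$, and of mass at most $M$. Suppose that $-h$ is not in
the uniform closure of $\mathcal C_M$. We will show that $M\le C^q$. Taking $M$
larger than this bound then proves the lemma.

By the Hahn--Banach theorem there is a complex measure $\sigma$ on $L$ with
$$\sup_{f\in\mathcal C_M}\re\int f\,d\sigma<-\re\int h\,d\sigma .$$
The left side is nonnegative, so we may scale $\sigma$ to make the right side
equal to $M$. Put
$$G(v):=\int\frac{d\sigma(\zeta)}{\zeta-v},\qquad
G_1(v):=\int b(\zeta-v)\,d\sigma(\zeta),\qquad S:=\max_{\partial K}|G_1| .$$
Taking $\nu=M\delta_v$ shows that $\re(G+G_1)\le1$ on $\partial K$. The
function $G$ is holomorphic off $L$ and vanishes at infinity. By the maximum
principle, $\re G\le1+S$ off $K$.

For $v\in\partial K$, Cauchy's formula gives
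$$G_1(v)=-\frac1{2\pi i}\oint_\Gamma b(w-v)\,G(w)\,dw .$$
Here $|w-v|\le250\tau$. By~\eqref{eq:b} and Lemma~\ref{lem:half}(i),
$$S\le\frac{C(1+S)}{\rho\sqrt q}\le\frac{C(1+S)}{\sqrt{C_0}}\,.$$
Choose $C_0$ so that the last expression is at most $(1+S)/2$. Then $S\le1$,
and so $\re G\le2$ off $K$. Cauchy's formula and Lemma~\ref{lem:half}(ii) now
give
$$M\le\left|\int h\,d\sigma\right|
=\left|\sum_Q\frac1{2\pi i}\oint_{\partial(2Q)}h(w)\,G(w)\,dw\right|
\le C^q ,$$
as required. $\Cox$

\medskip
\noindent{\sc Proof of Theorem}~\ref{th:example}:
There are three steps.

\smallskip
\noindent\emph{Step 1: a product with pits.}
With $\mu$ from Lemma~\ref{lem:screen}, let
$$H(z):=\prod_{j\ge0}\ \prod_{v\in\operatorname{supp}\mu}
\left(1-ze^{-j\alpha-v}\right)^{m(j,v)},\qquad
m(j,v):=\lfloor e^{\rho\tau j}\mu(\{v\})\rfloor .$$
The number of zeros in $|z|\le t$ is at most $C\|\mu\|t^\rho/\rho$. So the
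product converges, and
\begin{equation}\label{eq:MH}
\log M(r,H)\le r\int_0^\infty\frac{C\|\mu\|t^\rho}{\rho\,t(t+r)}\,dt
\le C\|\mu\|\rho^{-2}r^\rho\le C^qr^\rho .
\end{equation}
At $z=e^{J\alpha+\zeta}$ we have
$$\frac{zH'(z)}{H(z)}=\sum_{j\ge-J}\sum_vm(J+j,v)\,\chi(\zeta-v-j\alpha).$$
As $J\to\infty$, the weight $e^{-\rho\tau J}m(J+j,v)$ tends to
$e^{\rho\tau j}\mu(\{v\})$ and never exceeds it. Remove the term with $j=0$ and
$v=p_Q$, and multiply the rest by $e^{-\rho\tau J}$. By~\eqref{eq:chi} and
dominated convergence, the result tends uniformly on $D(p_Q,d/3)$ to the
function estimated in~\eqref{eq:screen}. Since $\mu(\{p_Q\})=1$, there is a
$J_0$ such that for all $J\ge J_0$ and all $Q$,
\begin{equation}\label{eq:rest}
\left|\frac{zH'(z)}{H(z)}-m(J,p_Q)\,\chi(\zeta-p_Q)\right|\le m(J,p_Q)
\qquad(\zeta\in D(p_Q,d/3)).
\end{equation}

List the points $e^{J\alpha+p_Q}$ with $J\ge J_0$ as $z_1,z_2,\ldots$, in order
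of nondecreasing $J$. Let $m_k=\lfloor e^{\rho\tau J}\rfloor$ be the
multiplicity of $z_k$, and put $r_k:=d|z_k|/8$. Note that $k=o(m_k)$ and
$r_k\to\infty$.

Since $|\log(1+w)|\le d/3$ for $|w|\le d/4$, the disk $D(z_k,2r_k)$ lies in the
image of $J\alpha+D(p_Q,d/3)$ under the exponential. The sets $J\alpha+Q$ are
disjoint modulo $2\pi i$, so these disks are pairwise disjoint.
By~\eqref{eq:rest},
$$\left|\frac{H'(z)}{H(z)}-\frac{m_k}{z-z_k}\right|\le\frac{m_k}{|z|}
\le\frac{m_k}{10r_k}\qquad(z\in D(z_k,r_k)).$$
This is~\eqref{eq:PR} with the first term dominant. It shows that $z_k$ is the
only zero of $H$ in $D(z_k,r_k)$. It also shows that
$\log|H(z)|-m_k\log|z-z_k|$ differs from its value at $z_k$ by at most
$m_k|z-z_k|/(10r_k)$. Let $\beta_k>0$ be the minimum of $|H|$ on
$\partial D(z_k,r_k)$. Because $\log2-\frac1{10}-\frac1{20}>\frac12$, we obtain
\begin{equation}\label{eq:pit}
|H|\le\beta_ke^{-m_k/2}\qquad\mbox{on }D(z_k,r_k/2).
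\end{equation}

\smallskip
\noindent\emph{Step 2: filling the pits.}
Let $P_k$ be the principal part of $1/H$ at $z_k$. Put $c_k:=(-2)^{-k}\beta_k$
and
$$F:=\sum_{k\ge1}c_kHP_k .$$
Each term is entire. By the residue theorem, the integral
$$\frac1{2\pi i}\oint_{\partial D(z_k,r_k)}\frac{dw}{H(w)(z-w)}$$
equals $P_k(z)$ outside the disk and $P_k(z)-1/H(z)$ inside it. Therefore
\begin{align}
|c_kP_k(z)|&\le2^{-k}&&\mbox{if }|z-z_k|\ge2r_k,\label{eq:out}\\
|c_k(P_k(z)-1/H(z))|&\le2^{1-k}&&\mbox{if }|z-z_k|\le r_k/2.\label{eq:in}
\end{align}

If $D(z_k,2r_k)$ meets $D(0,r)$, then it lies in $D(0,2r)$. So~\eqref{eq:out}
and the maximum principle give $|c_kHP_k|\le2^{-k}M(2r,H)$ on $D(0,r)$, for
every $k$. Thus $F$ is entire, and by~\eqref{eq:MH},
\begin{equation}\label{eq:MF}
\log M(r,F)\le\log M(2r,H)\le C^qr^\rho .
\end{equation}

On $D(z_k,r_k/2)$, use~\eqref{eq:in} for the $k$th term and~\eqref{eq:out} for
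the others. With~\eqref{eq:pit}, this gives
$$|F-c_k|\le2|H|\le2^{k+1}e^{-m_k/2}|c_k| .$$
In particular $F(z_k)=c_k$. These values alternate in sign, so $F$ is not
constant. For large $k$, on $D(z_k,r_k/4)$ we have $|F|\ge|c_k|/2$, while
Cauchy's estimate gives $|F'|\le2^{k+3}e^{-m_k/2}|c_k|/r_k$. Since $k=o(m_k)$,
\begin{equation}\label{eq:big}
|F/F'|\ge e^{m_k/3}\qquad\mbox{on }D(z_k,r_k/4)
\end{equation}
for all large $k$.

\smallskip
\noindent\emph{Step 3: every circle crosses a pit.}
Let $r$ be large. By~\eqref{eq:grid} there is a $k$ with
$|\log(r/|z_k|)|\le d/128$, and then $m_k\ge r^\rho/2$. If $|z|=r$ and
$|\arg(z/z_k)|\le d/100$, then
$$|z-z_k|\le d|z_k|/50<r_k/4 .$$
So~\eqref{eq:big} holds on an arc of angular measure $d/50$, and
\begin{equation}\label{eq:mF}
m(r,F/F')\ge\frac1{2\pi}\cdot\frac d{50}\cdot\frac{r^\rho}6
\ge c\,4^{-q}r^\rho .
\end{equation}
As $q\le2C_0/\rho^2$, \eqref{eq:MF} and~\eqref{eq:mF} are the two inequalities
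claimed.

Finally, any nonconstant entire $F$ of finite order satisfies
\begin{equation}\label{eq:T}
T(r,F'/F)\le N(r,1/F)+O(\log r)\le T(r,F)+O(\log r).
\end{equation}
Since $m(r,F/F')\le T(r,F'/F)+O(1)$, \eqref{eq:mF} shows that the lower order
of our function is at least $\rho$. By~\eqref{eq:MF}, its order is at most
$\rho$. $\Cox$

\medskip
\noindent{\sc Proof of Theorem}~\ref{th:main}:
The lower bound follows from Theorem~\ref{th:example} and~\eqref{eq:T}.

For the upper bound, let $F$ have lower order $\lambda<1/2$, and suppose that
$\delta:=\delta(0,F'/F)>0$. Then $B_{\delta/2}$ contains all large $r$, so it
has logarithmic density one. Theorem~\ref{th:density} gives
$1\le C\lambda\sqrt{\log(2/\delta)}$. Hence $\lambda>0$ and
$\delta\le2e^{-c/\lambda^2}$. The bound on $\Delta(\rho)$ follows, because the
lower order does not exceed the order. $\Cox$

\medskip
\noindent{\sc Proof of Corollary}~\ref{cor:count}:
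Jensen's formula for $F'/F$, with the lemma on the logarithmic derivative,
gives
$$N(r,1/F)-N(r,1/F')=m(r,F/F')+O(\log r).$$
Also $T(r,F)-T(r,F')\le m(r,F/F')$, because $F$ is entire. The function $F$ has
infinitely many zeros, so $\log r=o(N(r,1/F))$. The two lower bounds now follow
from Theorem~\ref{th:main} and~\eqref{eq:T}.

For the function of Theorem~\ref{th:example} we have
$N(r,1/F)\le e^{C/\rho^2}r^\rho+O(1)$ and
$m(r,F/F')\ge e^{-C/\rho^2}r^\rho$. The identity above then gives the last
assertion. $\Cox$

\end{document}
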